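\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\AC}{{}_A\mathcal{C}}
\newcommand{\ACgr}{{}_A\mathcal{C}^{\mathrm{gr}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bsig}{\overline{\sigma}}
\newcommand{\tsig}{\widetilde{\sigma}}
\newcommand{\blam}{\overline{\lambda}}
\newcommand{\tlam}{\widetilde{\lambda}}

\begin{document}

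\title{A short proof that twisted-local modules are crossed ribbon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gainutdinov, Runkel and Wang showed that, for a crossed module $\chi$, the twisted-local modules over a doubly central algebra form a $\chi$-crossed braided, balanced or ribbon category. We give a short proof of their theorem. One lemma on bilinear maps determines the degrees of tensor products and of duals, and a second reduces the coherence axioms to those of the ambient category. The ribbon axiom is checked by evaluating a coevaluation on the unit of the algebra. This uses no Frobenius structure, and for a non-separable algebra it still applies to the retracts of free modules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

The local modules over a commutative algebra $A$ in a braided category are again braided~\cite{P95,KO01}. If a group $G$ acts on $A$, the twisted modules form a $G$-crossed braided category in the sense of~\cite{Tu00}. This was shown for fusion categories by Kirillov~\cite{Ki01,Ki04}, and a detailed proof without semisimplicity or rigidity is in~\cite[App.\,A]{Mc19}. See~\cite{BJLP18,GLM24} for algebras in a category which is itself $G$-crossed.

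Gainutdinov, Runkel and Wang~\cite{GRW26} replace $G$ by a crossed module $\chi\colon G\to H$, and define twisted modules by comparing two half-braidings of $A$. Their main theorem on $\chi$-crossed braided categories, \cite[Thm.\,1.2]{GRW26}, states that these modules are $\chi$-crossed braided, balanced or ribbon. This is the theorem we reprove. Their cohomological classification of structures on graded vector spaces is independent of it and is not discussed here.

\subsection{Main results}\label{sec:main}

Let $\cC$ be an abelian braided monoidal category with braiding $c$, whose tensor product is right exact in each variable. We take $\cC$ to be strict and write composition as juxtaposition. Let $\chi\colon G\to H$, $g\mapsto\chi_g$, be a crossed module. Thus $\chi$ is a group homomorphism, $H$ acts on $G$ by automorphisms $h\rhd(-)$, and
\begin{equation}\label{eq:cm}
 h\chi_g=\chi_{h\rhd g}\,h\ ,\qquad gkg^{-1}=\chi_g\rhd k\qquad (g,k\in G,\ h\in H)\ .
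\end{equation}
We fix the following data.
\begin{itemize}
\item[(H1)] An algebra $(A,\mu,\eta)$ in $\cC$ with two half-braidings $\bsig_X,\tsig_X\colon A\otimes X\to X\otimes A$, each of which makes $A$ a commutative algebra in the Drinfeld centre. The first one is $\bsig_X=c_{A,X}$.
\item[(H2)] Actions $\varphi$ of $G$ and $\upsilon$ of $H$ on the object $A$ which commute with both half-braidings. Each $\upsilon_h$ is an algebra automorphism, and $\upsilon_h\varphi_g\upsilon_h^{-1}=\varphi_{h\rhd g}$.
\end{itemize}
The $\varphi_g$ need not be algebra maps. For a left $A$-module $(M,\rho_M)$ put $\blam_M=\rho_M\bsig_M^{-1}$ and $\tlam_M=\rho_M\tsig_M^{-1}$. The module is \emph{$g$-local} if
\begin{equation}\label{eq:local}
 \blam_M=\tlam_M(\id\otimes\varphi_g)\ .
\end{equation}
Let $\AC$ be the category of left $A$-modules, $\AC_g$ the full subcategory of $g$-local ones, and $\ACgr=\bigoplus_{g\in G}\AC_g$ the external direct sum. A homogeneous object of $\ACgr$ is therefore a module together with a choice of $g$ for which it is $g$-local. The last hypothesis is:
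\begin{itemize}
\item[(H3)] Every $g$-local module $M$ satisfies $\rho_M\,c_{M,A}\,c_{A,M}=\rho_M(\upsilon_{\chi_g}^{-1}\otimes\id)$.
\end{itemize}
Let $\cP\subset\ACgr$ be the full subcategory of objects whose homogeneous components are retracts, in $\AC$, of free modules $A\otimes X$. Recall that $A$ is \emph{separable} if $\mu$ has a section $S\colon A\to A\otimes A$ which is a bimodule map.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H3)}.
\begin{enumerate}
\item The category $\ACgr$ is $\chi$-crossed braided.
\item If $\cC$ is balanced with twist $\theta$ and $\theta_A=\id$, then $\ACgr$ is $\chi$-crossed balanced.
\item If moreover $\cC$ is ribbon, then $\cP$ is $\chi$-crossed ribbon. If $A$ is separable, then $\cP=\ACgr$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are Theorem~5.12 and Proposition~5.13 of~\cite{GRW26}. Part (3) contains their Theorem~5.18, in which $A$ is a $\Delta$-separable Frobenius algebra, so that one may take $S=\Delta$. These three statements make up~\cite[Thm.\,1.2]{GRW26}. We use the structure morphisms of that paper, but none of its results. The proof is shorter in three places.

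\subsubsection{The grading}
In~\cite{GRW26} the degrees of tensor products and of duals come from two separate string diagram computations. We attach three morphisms to a bilinear map $M\otimes N\to P$, such that locality of each of $M,N,P$ relates two of them (Lemma~\ref{lem:three}). Any two of these relations imply the third. This treats tensor products, left duals and right duals together. For tensor products of ordinary twisted modules, the formulation by bilinear maps is due to McRae~\cite[Prop.\,2.4]{Mc19}.

\subsubsection{The coherence axioms}
Checking an axiom after composing with the projection $M\otimes N\to M\otimes_AN$ is an old idea~\cite{P95}, \cite[Thm.\,1.10]{KO01}, which is applied diagram by diagram in~\cite{GRW26}. We state it once, in a form that includes the $H$-action (Lemma~\ref{lem:lift}). No coherence diagram then has to be chased.

\subsubsection{The ribbon axiom}
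This is the main saving. Following~\cite{KO01,FS01}, the proof in~\cite{GRW26} uses the Frobenius structure to realise the dual of a module $M$ on the object $M^*$. It then computes the canonical isomorphism between the two duals of a twisted module from explicit evaluation and coevaluation maps. The non-semisimple results for untwisted modules in~\cite[Prop.\,4.23]{LW22} and~\cite[Thm.\,3.15]{SY26} also assume a Frobenius structure. We need neither a model of the dual nor this computation. It suffices to know that the coevaluation, evaluated on the unit of $A$, comes from \emph{some} morphism $\one\to M\otimes M^\vee$ in $\cC$. This is the analogue of a dual basis of a projective module. In a ribbon category, the twist can be moved from one leg of any such morphism to the other, and this is the ribbon axiom.

\subsection{Structure of the paper}
Section~\ref{sec:def} recalls the axioms. Section~\ref{sec:grading} treats the grading. Parts (1) and (2) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:braided}, and part (3) in Section~\ref{sec:ribbon}.

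\section{$\chi$-Crossed braided and ribbon categories}\label{sec:def}

In this section we recall Definitions~2.2, 4.4 and~4.6 of~\cite{GRW26} for strict $H$-actions, which are the only ones we need. Associators are omitted from the formulas.

Let $\cD=\bigoplus_{g\in G}\cD_g$ be an additive monoidal category with $\one\in\cD_1$ and $\cD_g\otimes\cD_k\subset\cD_{gk}$. A \emph{strict $H$-crossed action} is a family of additive monoidal functors ${}^h(-)\colon\cD\to\cD$, with structure isomorphisms
\[
 h_{U,V}\colon{}^hU\otimes{}^hV\to{}^h(U\otimes V)\ ,\qquad h_\one\colon\one\to{}^h\one\ ,
\]
such that ${}^h\cD_g\subset\cD_{h\rhd g}$, and such that ${}^1(-)=\id$ and ${}^h({}^{h'}(-))={}^{hh'}(-)$ as monoidal functors.

\begin{definition}
Below, $U,V,W$ are homogeneous, $U\in\cD_g$, $V\in\cD_k$, and $h\in H$. A \emph{$\chi$-crossed braiding} is a natural family of isomorphisms $C_{U,V}\colon U\otimes V\to{}^{\chi_g}V\otimes U$ with
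\begin{align}
 C_{U\otimes V,W}&=(C_{U,{}^{\chi_k}W}\otimes\id)(\id\otimes C_{V,W})\ ,\tag{B2}\label{B2}\\
 C_{U,V\otimes W}&=((\chi_g)_{V,W}\otimes\id)(\id\otimes C_{U,W})(C_{U,V}\otimes\id)\ ,\tag{B3}\label{B3}\\
 {}^hC_{U,V}\;h_{U,V}&=h_{{}^{\chi_g}V,U}\;C_{{}^hU,{}^hV}\ .\tag{B4}\label{B4}
\end{align}
A \emph{$\chi$-crossed balancing} is a natural family of isomorphisms $\Theta_U\colon U\to{}^{\chi_g}U$ with
\begin{align}
 \Theta_{U\otimes V}&=(\chi_{gk})_{U,V}\;C_{{}^{\chi_{gk}}V,{}^{\chi_g}U}\;C_{{}^{\chi_g}U,{}^{\chi_k}V}\,(\Theta_U\otimes\Theta_V)\ ,\tag{BL2}\label{BL2}\\
 \Theta_{{}^hU}&={}^h\Theta_U\ .\tag{BL3}\label{BL3}
\end{align}
\end{definition}

Suppose that $U$ has a left dual $U^\vee$, with coevaluation $\coev_U\colon\one\to U\otimes U^\vee$. As ${}^h(-)$ is monoidal, ${}^h(U^\vee)$ is a left dual of ${}^hU$, with coevaluation
\begin{equation}\label{eq:coevh}
 \coev^h_U=h_{U,U^\vee}^{-1}\;{}^h\coev_U\;h_\one\ .
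\end{equation}
Hence there is a unique isomorphism $\nu_{h,U}\colon{}^h(U^\vee)\to({}^hU)^\vee$ with $(\id\otimes\nu_{h,U})\coev^h_U=\coev_{{}^hU}$.

\begin{definition}
A $\chi$-crossed balanced category is \emph{$\chi$-crossed ribbon} if it is rigid and, for $U\in\cD_g$ and $h=\chi_g$,
\begin{equation}
 (\Theta_U)^\vee\,\nu_{h,U}={}^h\Theta_{U^\vee}\colon\ {}^h(U^\vee)\longrightarrow U^\vee\ .\tag{RB1}\label{RB1}
\end{equation}
\end{definition}

The map $t\mapsto(\id\otimes t)\coev^h_U$ is injective. It sends the left side of~\eqref{RB1} to the morphism $(\id\otimes(\Theta_U)^\vee)\coev_{{}^hU}=(\Theta_U\otimes\id)\coev_U$. So~\eqref{RB1} is equivalent to
\begin{equation}\label{eq:RB}
 (\Theta_U\otimes\id)\,\coev_U=(\id\otimes{}^h\Theta_{U^\vee})\,\coev^h_U\ .
\end{equation}

\section{Twisted-local modules}\label{sec:grading}

After recalling the tensor product of modules, we determine how locality behaves under tensor products, duals and twisting (Proposition~\ref{prop:grading}).

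\subsection{Algebras and modules}

For $A$-modules $M$ and $N$, the object $M\otimes N$ has two actions,
\[
 \rho^1=\rho_M\otimes\id\ ,\qquad\rho^2=(\id\otimes\rho_N)(c_{A,M}\otimes\id)\ .
\]
Let $\pi\colon M\otimes N\to M\otimes_AN$ be their coequaliser. We use two standard facts about a commutative algebra in a braided category; see~\cite{P95}, \cite[Thms.\,1.5,\,1.6]{KO01}, and~\cite[Sec.\,2.1]{Mc19} for a summary without semisimplicity.
\begin{itemize}
\item[(F1)] The category $\AC$ is abelian, and monoidal with product $\otimes_A$ and unit $A$. The action on $M\otimes_AN$ is induced by $\rho^1$, or equally by $\rho^2$. The morphism $f\otimes_Af'$ is induced by $f\otimes f'$, the associator by the identity, and the unitors by $\rho_M$ and $\blam_M$.
\item[(F2)] The functor $F=A\otimes(-)\colon\cC\to\AC$ is monoidal. The structure isomorphism $F(X\otimes Y)\to FX\otimes_AFY$ is $\pi(\id_A\otimes\id_X\otimes\eta\otimes\id_Y)$.
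\end{itemize}
For $h\in H$, let ${}^hM$ be the object $M$ with action $\rho_M(\upsilon_h^{-1}\otimes\id)$, and put ${}^hf=f$ on morphisms. This is a strict action of $H$ on the additive category $\AC$.

\subsection{The grading}

Let $\sigma$ be either half-braiding, and let $\lambda_M=\rho_M\sigma_M^{-1}$. Commutativity gives $\lambda_A=\mu$. For a module $M$ and an object $X$, we let $A$ act on $M\otimes X$ through the first factor. If $e\colon M\otimes X\to P$ is $A$-linear, then naturality of $\sigma$ and the identity $\sigma_{M\otimes X}^{-1}=(\sigma_M^{-1}\otimes\id)(\id\otimes\sigma_X^{-1})$ give
\begin{equation}\label{eq:lambda}
 \lambda_P(e\otimes\id)=e(\lambda_M\otimes\id)(\id\otimes\sigma_X^{-1})\ .
\end{equation}
For $e=\rho_M\colon A\otimes M\to M$ this reads $\lambda_M(\rho_M\otimes\id)=\rho_M(\id\otimes\lambda_M)$. So $\blam_M$ and $\tlam_M$ are $A$-linear.

\begin{lemma}\label{lem:three}
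Let $f\colon M\otimes_AN\to P$ be $A$-linear and put $e=f\pi$. There are three morphisms $x,y,z\colon M\otimes N\otimes A\to P$ with two descriptions each:
\begin{alignat*}{2}
 x&=\blam_P(e\otimes\id)&&=e(\id\otimes\blam_N)\ ,\\
 y&=e(\id\otimes\tlam_N)&&=e(\blam_M\otimes\id)(\id\otimes\tsig_N^{-1})\ ,\\
 z&=\tlam_P(e\otimes\id)&&=e(\tlam_M\otimes\id)(\id\otimes\tsig_N^{-1})\ .
\end{alignat*}
Write $u\cdot g=u(\id\otimes\id\otimes\varphi_g)$, which is a right action of $G$. Then $y=z\cdot g$ if $M$ is $g$-local, $x=y\cdot k$ if $N$ is $k$-local, and $x=z\cdot l$ if $P$ is $l$-local.
\end{lemma}

\begin{proof}
The relation $\pi\rho^1=\pi\rho^2$ gives $e(\blam_M\otimes\id)=e(\id\otimes\rho_N)$, which proves the second line. The same relation and~\eqref{eq:lambda} for $\bsig$ prove the first line. The third is~\eqref{eq:lambda} for $\tsig$. The last sentence follows by substituting~\eqref{eq:local}, since $\varphi_g$ commutes with $\tsig$.
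\end{proof}

\begin{proposition}\label{prop:grading}
The module $A$ is $1$-local. Let $M$ be $g$-local.
\begin{enumerate}
\item If $N$ is $k$-local, then $M\otimes_AN$ is $gk$-local.
\item Any left or right dual of $M$ in $\AC$ is $g^{-1}$-local.
\item The module ${}^hM$ is $(h\rhd g)$-local.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\blam_A=\mu=\tlam_A$.

(1) Lemma~\ref{lem:three} with $e=\pi$ gives $x=y\cdot k=z\cdot gk$. Cancel the epimorphism $\pi\otimes\id$.

(2) Apply the lemma to an evaluation $f\colon L\otimes_AR\to A$. Then $x=z$, as $A$ is $1$-local. By duality, the maps $u\mapsto e(u\otimes\id)$ and $u\mapsto e(\id\otimes u)$ are injective on $A$-linear morphisms $u$ into $L$ and into $R$, respectively. If $L$ is $g$-local, then $y=z\cdot g$, so $x=y\cdot g^{-1}$. Cancelling $e$ gives $\blam_R=\tlam_R(\id\otimes\varphi_{g^{-1}})$. If $R$ is $g$-local, then $x=y\cdot g$, so $y=z\cdot g^{-1}$. Cancelling $\tsig_R^{-1}$ and $e$ gives $\blam_L=\tlam_L(\id\otimes\varphi_{g^{-1}})$.

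(3) For both half-braidings, $\lambda_{{}^hM}=\lambda_M(\id\otimes\upsilon_h^{-1})$. Now use $\varphi_g\upsilon_h^{-1}=\upsilon_h^{-1}\varphi_{h\rhd g}$.
\end{proof}

In particular, $\ACgr$ is a $G$-graded monoidal category, and the functors ${}^h(-)$ permute its components as required.

\section{$\chi$-Crossed braided structures}\label{sec:braided}

We first construct the structure morphisms, and then verify their axioms all at once. Statements about $\Theta$ are made under the hypotheses of Theorem~\ref{thm:main}\,(2).

\subsection{The structure morphisms}

\begin{lemma}\label{lem:structure}
Let $M$ be $g$-local, let $N$ be a module, and let $h\in H$. The morphisms $\id_{M\otimes N}$, $c_{M,N}$ and $\theta_M$ induce isomorphisms of $A$-modules
\begin{gather*}
 h_{M,N}\colon{}^hM\otimes_A{}^hN\to{}^h(M\otimes_AN)\ ,\qquad
 C_{M,N}\colon M\otimes_AN\to{}^{\chi_g}N\otimes_AM\ ,\\
 \Theta_M\colon M\to{}^{\chi_g}M\ .
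\end{gather*}
\end{lemma}

\begin{proof}
The two actions on ${}^hM\otimes{}^hN$ are those on $M\otimes N$, precomposed with the isomorphism $\upsilon_h^{-1}\otimes\id$. So they have the same coequaliser, and the induced action on it is that of ${}^h(M\otimes_AN)$. This gives $h_{M,N}$.

Put $m=c_{M,A}c_{A,M}(\upsilon_{\chi_g}\otimes\id)$, so that (H3) reads $\rho_Mm=\rho_M$. Let $\tau^1,\tau^2$ be the two actions on ${}^{\chi_g}N\otimes M$, and let $w$ be the isomorphism $(\id_A\otimes c_{M,N})(m\otimes\id_N)$. Naturality of $c$ and the hexagon identities give
\begin{align*}
 c_{M,N}\,\rho^1&=\tau^2(\id\otimes c_{M,N})\ ,\\
 c_{M,N}\,\rho^2&=(\rho_N\otimes\id)(\id\otimes c_{M,N})(c_{M,A}c_{A,M}\otimes\id)=\tau^1w\ .
\end{align*}
Precomposing the first line with $m\otimes\id$ gives $c_{M,N}\rho^1=\tau^2w$. Thus $w$ and $c_{M,N}$ form an isomorphism between the parallel pairs $(\rho^1,\rho^2)$ and $(\tau^2,\tau^1)$. They induce an isomorphism $C_{M,N}$ of the coequalisers, which is $A$-linear by the first line.

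Finally, $\theta_M\rho_M=\rho_M\theta_{A\otimes M}=\rho_Mc_{M,A}c_{A,M}(\id\otimes\theta_M)=\rho_{{}^{\chi_g}M}(\id\otimes\theta_M)$, by $\theta_A=\id$ and (H3).
\end{proof}

As unit constraint of ${}^h(-)$ we take $h_A=\upsilon_h^{-1}\colon A\to{}^hA$. It is $A$-linear because $\upsilon_h$ is an algebra map. For homogeneous $M$ and $N$, all these isomorphisms preserve degrees, by Proposition~\ref{prop:grading} and~\eqref{eq:cm}. They are therefore morphisms of $\ACgr$.

\subsection{Coherence}

A \emph{word} is an expression built from homogeneous modules by $\otimes_A$ and the functors ${}^h(-)$. For a word $W$, let $\widehat W\in\cC$ be the result of erasing the twists and replacing $\otimes_A$ by $\otimes$. Define $p_W\colon\widehat W\to W$ by
\[
 p_M=\id\ \text{ for a single module}\ ,\qquad p_{{}^hW}=p_W\ ,\qquad p_{V\otimes_AW}=\pi(p_V\otimes p_W)\ .
\]
We say that $u\colon\widehat V\to\widehat W$ is a \emph{lift} of an $A$-linear map $f\colon V\to W$ if $fp_V=p_Wu$.

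\begin{lemma}\label{lem:lift}
\leavevmode
\begin{enumerate}
\item Two morphisms $V\to W$ with a common lift are equal.
\item If $u,u'$ lift $f,f'$, then $u'u$ lifts $f'f$ when this is defined, $u\otimes u'$ lifts $f\otimes_Af'$, and $u$ lifts ${}^hf$.
\item Identities lift the associators, their inverses, and $h_{V,W}$. The braiding $c_{\widehat V,\widehat W}$ lifts $C_{V,W}$, and $\theta_{\widehat W}$ lifts $\Theta_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By right exactness, $p_V$ is an epimorphism, which gives (1). Part (2) follows from the definitions. Part (3) follows from (F1), Lemma~\ref{lem:structure}, and the naturality of $c$ and $\theta$ with respect to the maps $p$. For instance, $C_{V,W}\,\pi(p_V\otimes p_W)=\pi c_{V,W}(p_V\otimes p_W)=\pi(p_W\otimes p_V)c_{\widehat V,\widehat W}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(1)} and \textup{(2)}]
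By Lemma~\ref{lem:lift}, an equation between composites of the morphisms in (3) holds as soon as the equation between their lifts holds in $\cC$. The same is true if arbitrary maps between single modules occur, since these lift to themselves. The axioms lift as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Axiom in $\ACgr$ & Lift to $\cC$\\\hline
naturality of $h_{-,-}$, $C$, $\Theta$ & naturality of $\id$, $c$, $\theta$\\
compatibility of $h_{-,-}$ with the associator & $\id=\id$\\
$1_{U,V}=\id$ and ${}^h(h'_{U,V})\,h_{{}^{h'}U,{}^{h'}V}=(hh')_{U,V}$ & $\id=\id$\\
\eqref{B2} & $c_{U\otimes V,W}=(c_{U,W}\otimes\id)(\id\otimes c_{V,W})$\\
\eqref{B3} & $c_{U,V\otimes W}=(\id\otimes c_{U,W})(c_{U,V}\otimes\id)$\\
\eqref{B4} & $c_{U,V}=c_{U,V}$\\
\eqref{BL2} & $\theta_{U\otimes V}=c_{V,U}c_{U,V}(\theta_U\otimes\theta_V)$\\
\eqref{BL3} & $\theta_U=\theta_U$
\end{tabular}
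\end{center}
Only the axioms involving $h_A$ remain. After precomposing with $\pi$, its compatibility with the two unitors reads $\rho_M(\upsilon_h^{-1}\otimes\id)=\rho_{{}^hM}$ and $\blam_M(\id\otimes\upsilon_h^{-1})=\blam_{{}^hM}$, and both hold. Lastly, $1_A=\id$ and ${}^h(h'_A)\,h_A=\upsilon_{h'}^{-1}\upsilon_h^{-1}=(hh')_A$.
\end{proof}

\section{$\chi$-Crossed ribbon structures}\label{sec:ribbon}

Throughout this section $\cC$ is ribbon and $\theta_A=\id$. We prove Theorem~\ref{thm:main}\,(3) with the help of the following lemma. Its first assertion is the usual retract argument, also used in~\cite[Sec.\,5.5]{GRW26}. The point is to keep track of the coevaluation.

\begin{lemma}\label{lem:basis}
Let $M$ be a retract of a free module. Then $M$ has left and right duals in $\AC$, which are again retracts of free modules. Moreover, there is a morphism $b\colon\one\to M\otimes M^\vee$ in $\cC$ such that $\coev_M\,\eta=\pi b$.
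\end{lemma}

\begin{proof}
By (F2), a free module $Z=FX$ has left dual $Z^\vee=F(X^*)$, and $\coev_Z\,\eta=\pi b_Z$ with $b_Z=(\eta\otimes\id\otimes\eta\otimes\id)\coev_X$. Let $i\colon M\to Z$ and $r\colon Z\to M$ be $A$-linear with $ri=\id$. In the abelian category $\AC$, split the idempotent $(ir)^\vee$ as $i'r'$, where $r'\colon Z^\vee\to M^\vee$ and $r'i'=\id$. Put
\[
 \ev_M=\ev_Z(i'\otimes_Ai)\ ,\qquad\coev_M=(r\otimes_Ar')\coev_Z\ ,\qquad b=(r\otimes r')b_Z\ .
\]
The two zig-zag composites are $r(ir)i=\id$ and $r'(ir)^\vee i'=\id$, and $\coev_M\,\eta=\pi b$. Any other left dual is related to this one by an isomorphism $j$ compatible with the coevaluations, and for it we take $(\id\otimes j)b$. A right dual is obtained in the same way from $F({}^*X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(3)}]
By (F2), $\cP$ contains $A$ and is closed under $\otimes_A$. It is closed under the $H$-action, since $\upsilon_h^{-1}\otimes\id\colon FX\to{}^h(FX)$ is an isomorphism of modules. So $\cP$ is $\chi$-crossed balanced by part (2). It is rigid by Lemma~\ref{lem:basis} and Proposition~\ref{prop:grading}\,(2).

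Let $M\in\cP$ have degree $g$, put $h=\chi_g$, and take $b$ from Lemma~\ref{lem:basis}. The two sides of~\eqref{eq:RB} are $A$-linear maps $A\to{}^hM\otimes_AM^\vee$, so it suffices to compare them after precomposing with $\eta$. We have $h_A\eta=\eta$, and $h_{M,M^\vee}$ is induced by the identity. Hence~\eqref{eq:coevh} gives $\coev^h_M\,\eta=\pi b$, and the equation to be proved is
\[
 \pi\,(\theta_M\otimes\id)\,b=\pi\,(\id\otimes\theta_{M^\vee})\,b\ .
\]
This holds even without $\pi$. Indeed, any $b\colon\one\to X\otimes Y$ in $\cC$ has the form $(\id\otimes u)\coev_X$ for some $u\colon X^*\to Y$, and the ribbon condition $(\theta_X)^*=\theta_{X^*}$ gives
\[
 (\theta_X\otimes\id)\,b=(\id\otimes u\,\theta_{X^*})\,\coev_X=(\id\otimes\theta_Y)\,b\ .
\]
Thus $\cP$ is $\chi$-crossed ribbon.

Finally, let $A$ be separable with section $S$. For any module $M$, put $s=(\id\otimes\rho_M)(S\eta\otimes\id)\colon M\to A\otimes M$. Then $\rho_Ms=\id$ because $\mu S=\id$. As $S$ is a bimodule map, both $s\rho_M$ and $(\mu\otimes\id)(\id\otimes s)$ equal $(\id\otimes\rho_M)(S\otimes\id)$, so $s$ is $A$-linear. Every module is therefore a retract of a free one, and $\cP=\ACgr$.
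\end{proof}

\begin{remark}
In part (3), some restriction on the algebra or on the modules is necessary. For $A=\mathbb K[x]/(x^2)$ in finite-dimensional vector spaces, the one-dimensional module has no dual; see~\cite[Ex.\,5.8]{GRW26}.
\end{remark}

\end{document}
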